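\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TR}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dc}{dc}

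\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Affine modulus of harmonic images]{Affine modulus of harmonic images \\ and the sharp constant for thin rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the image of a doubly connected domain of modulus $\tau$ under a harmonic homeomorphism has affine modulus greater than $4\exp(-\pi^2/(2\tau))$. Both constants $4$ and $\pi^2/2$ are best possible. The inequality follows from a single closed-form bound, which improves the necessary condition of Iwaniec, Kovalev and Onninen for every $\tau$ and is asymptotically exact for both thin and thick rings.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Conformal mappings preserve the modulus of a doubly connected domain. Harmonic homeomorphisms can decrease it, and one would like to know by how much. Here $\Mod\Omega=\log(R/r)$ if $\Omega$ is conformally equivalent to the annulus $\{r<\abs{z}<R\}$, $0<r<R<\infty$, and $\Mod\Omega=\infty$ otherwise.

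For circular targets the answer was conjectured by Nitsche and proved by Iwaniec, Kovalev and Onninen~\cite{IKO1}: a domain of finite modulus $\tau$ admits a harmonic homeomorphism onto a circular annulus of finite modulus $\tau^*$ exactly when $\tau^*\ge\log\cosh\tau$. See~\cite{DLLM,KLZ} for recent work on round targets.

For targets of arbitrary shape one has to allow for postcomposition with real affine automorphisms $\phi$ of $\C$, which preserves harmonicity. For this purpose the same authors introduced in~\cite{IKO2} the \emph{affine modulus}
\[
\Mod_@\Omega^*=\sup_\phi\,\Mod\phi(\Omega^*).
\]
The best possible estimate for it is given by the function
\[
\Psi(\tau)=\inf\{\Mod_@ h(\Omega)\colon \Mod\Omega=\tau,\ h \text{ a harmonic homeomorphism}\}.
\]
Their necessary condition for the existence of $h$ reads as follows.

\begin{theorema}[{\cite[Theorem 1.2]{IKO2}}]
For $0<\tau<\infty$,
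\begin{equation}\label{old}
\Psi(\tau)\ge\tau\,\lambda\Big(\coth\frac{\pi^2}{2\tau}\Big),\qquad
\lambda(t)=\sup_{0<\alpha<1}\alpha\,\frac{t^{1-\alpha}-1}{t^{1-\alpha}+1}.
\end{equation}
\end{theorema}

In the other direction $\Psi(\tau)\le\log\cosh\tau$, because the affine modulus of a circular annulus equals its modulus~\cite[\S2]{IKO2}. Equality was conjectured in~\cite[Conjecture 1.3]{IKO2}. The sufficient condition of~\cite{IKO2} was later completed and extended by Kovalev and Li~\cite{KL}, but to our knowledge~\eqref{old} has remained the best published lower bound. Its right-hand side is at most $\tau e^{-\pi^2/\tau}$, since $\lambda(t)\le (t-1)/(t+1)$. Thus even the order of $\Psi$ near $0$ is left open by these results.

Our lower bound is simplest in terms of the Teichm\"uller rings
\[
\TR(s)=\C\setminus([-1,0]\cup[s,\infty)),\qquad s>0,
\]
whose moduli take each value in $(0,\infty)$ exactly once.

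\begin{theorem}\label{lower}
Let $h\colon\Omega\to\Omega^*$ be a harmonic homeomorphism between doubly connected domains, and let $\tau=\Mod\Omega=\Mod\TR(s)$. Then
\begin{equation}\label{main}
\Mod_@\Omega^*>\psi(\tau):=\sqrt{1+\frac1s}\;\log(1+s).
\end{equation}
In particular,
\begin{equation}\label{main2}
\Mod_@\Omega^*>4\exp\Big(-\frac{\pi^2}{2\tau}\Big)
\qquad\text{and}\qquad
\Mod_@\Omega^*>\tau-\log16 .
\end{equation}
\end{theorem}

This is stronger than Theorem~A for every $\tau$. For $\tau\le4$ use the first inequality in~\eqref{main2}. For $\tau\ge4$ use the second, noting that $\tau(1-e^{-\pi^2/\tau})$ is increasing and exceeds $\log 16$ at $\tau=4$.

Neither constant in the first inequality of~\eqref{main2} can be improved.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that for all sufficiently small $\tau$, every doubly connected domain of modulus $\tau$ admits a harmonic homeomorphism onto a domain $\Omega^*$ with
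\[
\Mod_@\Omega^*\le 4\exp\Big(-\frac{\pi^2}{2\tau}\Big)\Big(1+Ce^{-\pi^2/(10\tau)}\Big).
\]
\end{theorem}

Together the two theorems determine $\Psi$ near $0$ up to an exponentially small relative error:
\begin{equation}\label{asymp}
\Psi(\tau)=4e^{-\pi^2/(2\tau)}\big(1+O(e^{-\pi^2/(10\tau)})\big),\qquad\tau\to0.
\end{equation}
In particular, $\Psi(\tau)$ is far smaller than the conjectured $\log\cosh\tau$. They also show that $\Psi(\tau)/\psi(\tau)\to1$ both as $\tau\to0$ and as $\tau\to\infty$. We do not obtain the exact value of $\Psi$ at a given $\tau$, nor the best additive constant for large $\tau$; see Section~\ref{conclude}.

The starting point for Theorem~\ref{lower} is taken from~\cite{IKO2}: the second complex dilatation of $h$ is holomorphic, and affine maps act on it by automorphisms of the disk. In~\cite{IKO2} the dilatation is made to vanish at one point. Wang and Zhong~\cite{WZ} move the hyperbolic circumcenter of its range to the origin, which minimizes the maximal distortion. We instead move to the origin the barycenter of its values on the core circle. The main step is a sharp estimate for the resulting \emph{mean} distortion (Proposition~\ref{core}). The mappings of Theorem~\ref{upper} come from a variant of the shear construction of Clunie and Sheil-Small~\cite{CS}, which was applied to Teichm\"uller rings in~\cite{IKO2,KL}.

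Section~\ref{prelim} collects facts about capacity and elliptic functions. Theorems~\ref{lower} and~\ref{upper} are proved in Sections~\ref{lowersection} and~\ref{uppersection}. We write $\DD$, $\T$ and $\HH$ for the unit disk, the unit circle and the upper half-plane, and
\[
A_\ell=\{e^{-\ell}<\abs z<e^{\ell}\},\qquad
\mean{f}_t=\frac1{2\pi}\int_0^{2\pi}f(e^{t+i\theta})\,d\theta .
\]

\section{Capacity and elliptic functions}\label{prelim}

Let $\Omega^*$ be a doubly connected domain of finite modulus. Call a smooth function $\varphi\colon\C\to\R$ \emph{admissible} if it equals $0$ on the bounded component of $\C\setminus\Omega^*$ and $1$ on the rest of $\C\setminus\Omega^*$. By the Dirichlet principle and a linear change of variables (see~\cite[\S2]{IKO2}),
\begin{equation}\label{cap}
\frac{2\pi}{\Mod\Omega^*}=\inf_\varphi\iint_\C\abs{\nabla\varphi}^2,\qquad
\frac{2\pi}{\Mod_@\Omega^*}=\inf_{B,\varphi}\iint_\C B\nabla\varphi\cdot\nabla\varphi ,
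\end{equation}
where $\varphi$ is admissible and $B$ is a constant positive definite symmetric matrix with $\det B=1$.

The following length--area inequality is classical; compare~\cite[Ch.~V]{LV}.

\begin{lemma}\label{area}
Let $H\colon A_\ell\to\C$ be a smooth sense-preserving diffeomorphism onto its image, and let $D=(\abs{H_z}+\abs{H_{\bar z}})/(\abs{H_z}-\abs{H_{\bar z}})$. Then
\[
\Mod H(A_\ell)\ge\int_{-\ell}^{\ell}\frac{dt}{\mean{D}_t}.
\]
\end{lemma}

\begin{proof}
We may assume that the left-hand side is finite. Let $\chi$ be smooth on $(-\ell,\ell)$, equal to $0$ near one endpoint and to $1$ near the other. Either $\varphi=\chi(\log\abs{H^{-1}})$ or $1-\varphi$ extends to an admissible function. Its energy is at most $2\pi\int\mean{D}_t\,\chi'(t)^2\,dt$. The infimum of this expression over $\chi$ is $2\pi/\int\mean{D}_t^{-1}\,dt$.
\end{proof}

Let $\tau=\Mod\TR(s)$, and put
\[
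k=\frac1{\sqrt{1+s}},\qquad k'=\sqrt{1-k^2}.
\]
Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $k$ and $k'$. Then $\tau=\pi K'/K$, see~\cite[Ch.~III]{Ah}, and
\begin{equation}\label{psik}
\psi(\tau)=\frac2{k'}\log\frac1k .
\end{equation}
The formulas quoted below are in~\cite[Ch.~21--22]{WW}. With $q=e^{-\tau}$, Jacobi's products are
\[
k=4\sqrt q\,\prod_{n\ge1}\Big(\frac{1+q^{2n}}{1+q^{2n-1}}\Big)^4,\qquad
k'=\prod_{n\ge1}\Big(\frac{1-q^{2n-1}}{1+q^{2n-1}}\Big)^4 .
\]
They remain valid if $k$ and $k'$ are interchanged and $q$ is replaced by $e^{-\pi^2/\tau}$. Consequently
\begin{equation}\label{nome}
k<4e^{-\tau/2},\qquad k'<4e^{-\pi^2/(2\tau)},\qquad \log\frac1k>8e^{-\pi^2/\tau}.
\end{equation}
By~\eqref{psik} and~\eqref{nome}, inequality~\eqref{main} implies both parts of~\eqref{main2}.

For $\ell>0$ define
\[
P_\ell(z)=\sum_{n\in\Z}\frac{z^n}{\cosh n\ell},\qquad z\in A_\ell .
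\]
The Fourier expansion of the Jacobi function $\dn$ says that
\begin{equation}\label{dn}
P_\tau(e^{i\theta})=\frac{2K}\pi\dn\Big(\frac{K\theta}\pi,k\Big),\qquad\abs{\im\theta}<\tau .
\end{equation}
Since $\tau$ is arbitrary, every $P_\ell$ has this form with a suitable modulus. In particular $P_\ell>0$ on $\T$, and the identity $\dn(u)\dn(u+K)=k'$ shows that $P_\ell(z)P_\ell(-z)$ is constant. From the series, $P_{\tau/2}(\pm i)=P_\tau(-1)=2k'K/\pi$. Hence
\begin{equation}\label{gm}
P_{\tau/2}(z)P_{\tau/2}(-z)=\gamma^2,\qquad
\exp\mean{\log P_{\tau/2}}_0=\gamma:=\frac{2k'K}{\pi}.
\end{equation}
We have $\gamma\le\mean{P_{\tau/2}}_0=1$ by Jensen's inequality, and $\gamma>k'$ because $K>\pi/2$.

For real $x$ and $\abs y<K'$, the addition theorem and Jacobi's imaginary transformation give
\[
\re\dn(x+iy,k)=\frac{\dn(x,k)\dc(y,k')}{1+k^2\sn^2(x,k)\sn^2(y,k')/\cn^2(y,k')},
\]
where $\dc=\dn/\cn$. In view of~\eqref{dn}, this implies
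\begin{equation}\label{kernel}
0<\re P_\tau(e^{2t}\zeta)\le P_\tau(\zeta)\dc\Big(\frac{2Kt}\pi,k'\Big),
\qquad\zeta\in\T,\quad\abs t<\frac\tau2 .
\end{equation}

Finally, we need the symmetric case of the Herglotz representation in an annulus.

\begin{lemma}\label{herglotz}
Let $F$ be holomorphic in $A_\ell$ and real on $\T$, with $\re F>0$. Then there is a finite positive measure $m$ on $\T$ such that
\[
F(z)=\int_\T P_\ell(z\bar\zeta)\,dm(\zeta),\qquad z\in A_\ell .
\]
No other finite signed measure represents $F$ on $\T$ in this way.
\end{lemma}

\begin{proof}
Write $F=\sum c_nz^n$. Then $c_{-n}=\bar c_n$, so that
\[
\re F(e^{t+i\theta})=\sum_n c_n\cosh(nt)\,e^{in\theta}.
\]
The positive measures $\re F(e^{t+i\theta})\,d\theta/2\pi$ have mass $c_0$. As $t\to\ell$ they converge weakly to a measure $m$ with Fourier coefficients $c_n\cosh n\ell$. This is the required measure. Uniqueness holds because no coefficient of $P_\ell$ vanishes.
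\end{proof}

\section{Proof of Theorem~\ref{lower}}\label{lowersection}

For a holomorphic function $\omega\colon A_{\tau/2}\to\DD$ and $a\in\DD$ we write
\[
\omega_a=\frac{\omega-a}{1-\bar a\omega},\qquad
M_\omega(t)=\mean{\frac{1+\abs\omega^2}{1-\abs\omega^2}}_t,\quad\abs t<\frac\tau2 .
\]
We first estimate this mean on the core circle $\T$, and then pass to the other circles.

\begin{proposition}\label{core}
For every holomorphic $\omega\colon A_{\tau/2}\to\DD$ there exists $a\in\DD$ such that $M_{\omega_a}(0)\le1/\gamma$.
\end{proposition}

\begin{proof}
Equip $\R\times\C$ with the Lorentz form $[X,Y]=X_0Y_0-\re(X_1\overline{Y_1})$. The map
\[
X(w)=\frac{(1+\abs w^2,\ 2w)}{1-\abs w^2}
\]
takes $\DD$ onto the hyperboloid $\{[X,X]=1,\ X_0>0\}$, and a direct computation gives
\begin{equation}\label{lorentz}
\frac{1+\abs{\omega_a}^2}{1-\abs{\omega_a}^2}=[X(\omega),X(a)].
\end{equation}
The vector $Z=\mean{X(\omega)}_0$ satisfies $Z_0>\abs{Z_1}$. Hence $Z=[Z,Z]^{1/2}X(a)$ for some $a\in\DD$. For this $a$, identity~\eqref{lorentz} yields $M_{\omega_a}(0)=[Z,Z]^{1/2}$. It remains to show that $[Z,Z]\le\gamma^{-2}$.

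Fix $\eta\in\T$ and let $G=(\eta+\omega)/(\eta-\omega)$. Then $\re G>0$ and
\[
[X(\omega),(1,\eta)]=\frac{\abs{\eta-\omega}^2}{1-\abs\omega^2}=\frac1{\re G}.
\]
On $\T$ this agrees with the function
\[
F(z)=\frac{2}{G(z)+\overline{G(1/\bar z)}},
\]
which is holomorphic in $A_{\tau/2}$ and has positive real part there. Write $P=P_{\tau/2}$. By Lemma~\ref{herglotz} there is a positive measure $m_\eta$ such that
\[
[X(\omega(z)),(1,\eta)]=\int_\T P(z\bar\zeta)\,dm_\eta(\zeta),\qquad z\in\T .
\]

The vectors $(1,\eta)$ span $\R\times\C$. Therefore there is a finite measure $Y=(Y_0,Y_1)$ with values in $\R\times\C$ for which $X(\omega(z))=\int P(z\bar\zeta)\,dY(\zeta)$ on $\T$. By uniqueness, $[Y,(1,\eta)]=m_\eta\ge0$ for every $\eta\in\T$. This means that $\abs{Y_1(S)}\le Y_0(S)$ for all Borel sets $S$. So $m=Y_0$ is a positive measure and $dY=y\,dm$, where $y=(1,y_1)$ and $\abs{y_1}\le1$. In particular
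\begin{equation}\label{cone}
[y(\zeta),y(\zeta')]\ge0,\qquad\zeta,\zeta'\in\T .
\end{equation}
Also $Z=\int y\,dm$, because $\mean{P}_0=1$.

Now average the identity $[X(\omega),X(\omega)]=1$ over $\T$. We obtain
\[
1=\int_\T\int_\T W(\zeta,\zeta')\,[y(\zeta),y(\zeta')]\,dm(\zeta)\,dm(\zeta'),
\]
where, by Jensen's inequality and~\eqref{gm},
\[
W(\zeta,\zeta')=\frac1{2\pi}\int_0^{2\pi}P(e^{i\theta}\bar\zeta)\,P(e^{i\theta}\overline{\zeta'})\,d\theta
\ge\exp\big(2\mean{\log P}_0\big)=\gamma^2 .
\]
Together with~\eqref{cone} this gives $1\ge\gamma^2[Z,Z]$.
\end{proof}

\begin{remark}
Proposition~\ref{core} is sharp for every $\tau$. Take $\omega=(P-\gamma)/(P+\gamma)$, which maps $A_{\tau/2}$ into $\DD$ because $\re P>0$. By~\eqref{gm}, $\omega$ is odd and $Z=(1/\gamma,0)$. Hence $M_{\omega_a}(0)\ge1/\gamma$ for all $a$.
\end{remark}

\begin{lemma}\label{spread}
For every holomorphic $\omega\colon A_{\tau/2}\to\DD$ and $\abs t<\tau/2$,
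\[
\frac{M_\omega(t)+M_\omega(-t)}2\le M_\omega(0)\dc\Big(\frac{2Kt}\pi,k'\Big).
\]
\end{lemma}

\begin{proof}
Write $\omega^j=\sum_nc_{jn}z^n$ and put $C(z)=1+2\sum_{j\ge1}\sum_{n\in\Z}\abs{c_{jn}}^2z^n$. Expanding in a geometric series and using Parseval's identity, we find
\[
C(r^2e^{i\alpha})=\frac1{2\pi}\int_0^{2\pi}
\frac{1+\omega(re^{i(\theta+\alpha)})\overline{\omega(re^{i\theta})}}
     {1-\omega(re^{i(\theta+\alpha)})\overline{\omega(re^{i\theta})}}\,d\theta,
\qquad r\in A_{\tau/2}\cap(0,\infty),
\]
with absolute convergence. Thus $C$ is holomorphic in $A_\tau$, has positive real part, and satisfies $C(e^{2t})=M_\omega(t)$. Its coefficients are real, so Lemma~\ref{herglotz} applies to $F(z)=\frac12(C(z)+C(1/z))$ with $\ell=\tau$. By~\eqref{kernel},
\[
F(e^{2t})=\int_\T\re P_\tau(e^{2t}\bar\zeta)\,dm(\zeta)\le F(1)\dc\Big(\frac{2Kt}\pi,k'\Big),
\]
which is the claim.
\end{proof}

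\begin{proof}[Proof of Theorem~\ref{lower}]
We may take $\Omega=A_{\tau/2}$ and assume that $h$ preserves orientation. By Lewy's theorem~\cite[Ch.~2]{Du} its Jacobian is positive. Hence $\omega=\overline{h_{\bar z}}/h_z$ is a holomorphic map of $A_{\tau/2}$ into $\DD$. Choose $a$ as in Proposition~\ref{core} and let $H=h-\bar a\bar h$. Then $H(\Omega)$ is an affine image of $\Omega^*$, and $\overline{H_{\bar z}}/H_z=\omega_a$. The distortion of $H$ is
\[
D=\kappa\Big(\frac{1+\abs{\omega_a}^2}{1-\abs{\omega_a}^2}\Big),\qquad\kappa(x)=x+\sqrt{x^2-1}.
\]
On $[1,\infty)$ the function $\kappa$ is concave, while $1/\kappa(x)=x-\sqrt{x^2-1}$ is convex and decreasing. Applying Lemma~\ref{area}, Jensen's inequality, Lemma~\ref{spread} and Proposition~\ref{core}, we get
\[
\Mod_@\Omega^*\ge\int_{-\tau/2}^{\tau/2}\frac{dt}{\kappa(M_{\omega_a}(t))}
\ge2\int_0^{\tau/2}\frac{dt}{\kappa\big(\gamma^{-1}\dc(2Kt/\pi,k')\big)} .
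\]

Substitute $x=1/\dc(2Kt/\pi,k')$. This variable decreases from $1$ to $0$, and
\[
\frac{dx}{dt}=-\frac{2K}\pi\sqrt{(1-x^2)(1-k'^2x^2)} .
\]
Since $\pi\gamma/K=2k'$, the last bound becomes
\[
\Mod_@\Omega^*\ge2k'\int_0^1\frac{x\,dx}{\big(1+\sqrt{1-\gamma^2x^2}\big)\sqrt{(1-x^2)(1-k'^2x^2)}} .
\]
Replacing $\gamma$ by the smaller number $k'$ strictly decreases the integral. With $y=\sqrt{1-k'^2x^2}$ we arrive at
\begin{align*}
\Mod_@\Omega^*&>2\int_k^1\frac{dy}{(1+y)\sqrt{y^2-k^2}}\\
&=\frac2{k'}\bigg[\log\frac{k^2+y+k'\sqrt{y^2-k^2}}{1+y}\bigg]_{y=k}^{y=1}
=\frac2{k'}\log\frac1k .
\end{align*}
By~\eqref{psik} this is~\eqref{main}.
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{uppersection}

For small $\eps>0$ let
\[
\Omega=\C\setminus\big((-\infty,0]\cup[\eps,1/\eps]\big).
\]
This domain is similar to $\TR(s)$ with $s=\eps^2/(1-\eps^2)$, so that $k'=\eps$. Every sufficiently small modulus $\tau$ occurs in this way, and $\eps<4e^{-\pi^2/(2\tau)}$ by~\eqref{nome}. Harmonicity is preserved by conformal changes of the source. It therefore suffices to find a harmonic homeomorphism $h\colon\Omega\to\Omega^*$ with
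\begin{equation}\label{goal}
\Mod_@\Omega^*\le\eps\big(1+O(\eps^{1/5})\big).
\end{equation}
All implied constants in estimates involving $\eps\to0$ are absolute. The target will contain two narrow channels in perpendicular directions, so that an affine map can reduce the capacity of one only at the expense of the other.

\subsection{Construction of the mapping}

Put $\delta=\sqrt\eps$ and $b=1/((1+\delta)\eps)$, so that $0<\eps<b<1/\eps$. Using principal square roots, define in $\HH$
\[
F(z)=\frac{(1+\delta)\sqrt\eps\;z^{1/2}(z-b)}{(z-\eps)^{1/2}(z-1/\eps)^{1/2}},\qquad
G(z)=\frac{z^{1/2}(z-\eps)^{1/2}}{\sqrt\eps\,(z-1/\eps)^{1/2}} .
\]
Let $\alpha_0,\dots,\alpha_3$ be the arguments of $z$, $z-\eps$, $z-b$, $z-1/\eps$. Then $0<\alpha_0<\alpha_1<\alpha_2<\alpha_3<\pi$, and both
\[
2\arg F=\alpha_0-\alpha_1+2\alpha_2-\alpha_3\qquad\text{and}\qquad
2\arg G=\alpha_0+\alpha_1-\alpha_3
\]
lie in $(-\pi,\pi)$. Thus $\re F>0$ and $\re G>0$ in $\HH$.

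The same formulas give the boundary values. Both functions are positive on the two \emph{gaps} $(0,\eps)$ and $(1/\eps,\infty)$. On $(-\infty,0)$ we have $F=i\abs F$. On $(\eps,1/\eps)$,
\[
\frac{F(x)}x=ip(x),\qquad p(x)=\frac{1-x/b}{\sqrt{x(x-\eps)(1-\eps x)}} .
\]
Writing $1-x/b=(1-\eps x)-\delta\eps x$, we find
\[
I:=\int_\eps^{1/\eps}p(x)\,dx
=\int_\eps^{1/\eps}\sqrt{\frac{1-\eps x}{x(x-\eps)}}\,dx+O(\delta)
=2\log\frac1\eps+O(1).
\]
In particular $I>0$ for small $\eps$. Set
\begin{equation}\label{N}
N=\frac{\eps I}{\pi\delta}=O\Big(\sqrt\eps\log\frac1\eps\Big).
\end{equation}

Let $U$ and $V$ be holomorphic functions in $\HH$ with
\[
U'=\frac{1+NG}z,\qquad V'=FU',
\]
and let $h=u+iv$, where $u=\re U$ and $v=\im V$. Since
\[
\frac{FG}z=1+\delta+\frac{\delta/\eps}{z-1/\eps},
\]
we can choose the constant of integration so that
\begin{equation}\label{v}
v(z)=\im\int_{1/\eps}^zF(w)\frac{dw}w+N(1+\delta)\im z+\frac I\pi\arg\Big(z-\frac1\eps\Big).
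\end{equation}
The boundary values of $v$ are therefore
\[
v(x)=\begin{cases}
0,&x>1/\eps,\\
\int_\eps^xp(w)\,dw,&\eps<x<1/\eps,\\
0,&0\le x\le\eps,\\
\int_x^0\abs{F(w)/w}\,dw,&x<0.
\end{cases}
\]
The choice~\eqref{N} was made so that $v$ vanishes on both gaps. Since $U'$ is real there, the rule $h(\bar z)=\overline{h(z)}$ extends $h$ to a harmonic mapping of $\Omega$.

\subsection{Injectivity}

In $\HH$ and on the gaps the Jacobian of $h$ equals $\re(V'\overline{U'})=\abs{U'}^2\re F>0$. By symmetry, $h$ is a local diffeomorphism in all of $\Omega$.

The boundary values of $v$ are nonnegative, because $p$ changes sign only once, from positive to negative, and $I>0$. By~\eqref{v}, the harmonic function $v-N(1+\delta)\im z$ is bounded on bounded subsets of $\HH$, and its growth at infinity is of order at most $\abs z^{1/2}$. The Phragm\'en--Lindel\"of principle shows that it is nonnegative. Hence $v>0$ in $\HH$.

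In polar coordinates $r\,\partial u/\partial r=\re(1+NG)>1$. So $u$ increases from $-\infty$ to $+\infty$ along every ray of $\HH$ that starts at $0$. Each level set of $u$ in $\HH$ is thus a single smooth curve $r=r(\theta)$, $0<\theta<\pi$. Along this curve $v$ is strictly monotone, since the Jacobian does not vanish. It follows that $h$ is injective in $\HH$, and then in $\Omega\setminus\R$.

If two distinct points of $\Omega$ had the same image, the images of disjoint neighborhoods of them would share a nonreal point. This contradicts the injectivity in $\Omega\setminus\R$. Therefore $h$ is a homeomorphism onto a doubly connected domain $\Omega^*$, which is symmetric about the real axis.

\subsection{The two channels}

Let $\beta=\eps^{1/5}$ and $T=\log(1/\beta)$. From now on $z=e^\zeta$, where $\zeta=x+iy$ lies in the rectangle $\abs x\le T$, $0\le y\le\pi$. There
\[
F=i\,\frac{1-(1+\delta)\eps z}{\sqrt{(1-\eps z)(1-\eps/z)}},\qquad
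G=-iz\sqrt{\frac{1-\eps/z}{1-\eps z}} .
\]
In particular, $h|_\HH$ extends continuously to the closed rectangle. Since $\delta=O(\beta)$, $N=O(\beta^2)$ and $e^{\abs x}\le1/\beta$, we obtain
\[
F=i-i\eps\sinh\zeta+O(\eps\beta e^{\abs x}),\qquad NG=O(\beta^2e^{\abs x})=O(\beta).
\]

Use the coordinates $\xi=u+v$ and $\eta=v-u$ in the target. This linear change does not affect the affine modulus. We have
\begin{align*}
du&=\re\big((1+NG)\,d\zeta\big),\\
d\eta&=\im\big((F-i)(1+NG)\,d\zeta\big)
=\eps\im\big((-i\sinh\zeta+O(\beta e^{\abs x}))\,d\zeta\big).
\end{align*}
Integrate from $\zeta=0$, first horizontally and then vertically. For suitable constants $u_0$ and $\eta_0$,
\begin{equation}\label{neck}
u=u_0+x+O(\beta),\qquad \eta=\eta_0-\eps\cosh x\,\big(\cos y+O(\beta)\big).
\end{equation}

Let $\Gamma_0$ and $\Gamma_\pi$ be the images of the sides $y=0$ and $y=\pi$. These sides correspond to different boundary components of $\Omega$, and $h$ is a homeomorphism. Hence $\Gamma_0$ and $\Gamma_\pi$ lie in different components of $\widehat\C\setminus\Omega^*$. Both curves lie in the half-plane $v\ge0$.

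\begin{lemma}\label{channel}
There is a number $E=\dfrac\pi\eps\,(1-O(\beta))$ such that for every admissible $\varphi$ and every $\sigma\in[-1,1]$,
\[
\iint_{v\ge0}(\varphi_\eta+\sigma\varphi_\xi)^2\,d\xi\,d\eta\ge E,\qquad
\iint_{v\le0}(\varphi_\xi+\sigma\varphi_\eta)^2\,d\xi\,d\eta\ge E .
\]
\end{lemma}

\begin{proof}
By~\eqref{neck}, on the rectangle
\[
\xi-\sigma\eta=2u+(1-\sigma)\eta=c+2x+O(\beta),
\]
where $c$ depends only on $\sigma$ and $\eps$. Let $\abs t\le T-1$. By the intermediate value theorem, the line $\xi-\sigma\eta=c+2t$ meets each of $\Gamma_0$ and $\Gamma_\pi$ at a point with parameter $x=t+O(\beta)$. The segment joining these two points lies in $v\ge0$. Along it, $\varphi$ changes by $1$, and $\eta$ changes by $2\eps\cosh t\,(1+O(\beta))$ according to~\eqref{neck}. The derivative of $\varphi$ with respect to $\eta$ on this line is $\varphi_\eta+\sigma\varphi_\xi$. The Cauchy--Schwarz inequality and Fubini's theorem now give
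\[
\iint_{v\ge0}(\varphi_\eta+\sigma\varphi_\xi)^2\,d\xi\,d\eta
\ge(1-O(\beta))\int_{-(T-1)}^{T-1}\frac{2\,dt}{2\eps\cosh t}
=\frac\pi\eps\,(1-O(\beta)).
\]
The second inequality follows from the first by the symmetry $v\mapsto-v$ of $\Omega^*$, which reads $(\xi,\eta)\mapsto(-\eta,-\xi)$.
\end{proof}

\subsection{Estimate of the affine modulus}

Let $B=(B_{ij})$ be positive definite and symmetric with $\det B=1$, and let $\varphi$ be admissible. Completing the square in two ways gives
\begin{align*}
B\nabla\varphi\cdot\nabla\varphi&\ge B_{22}\Big(\varphi_\eta+\frac{B_{12}}{B_{22}}\varphi_\xi\Big)^2,\\
B\nabla\varphi\cdot\nabla\varphi&\ge B_{11}\Big(\varphi_\xi+\frac{B_{12}}{B_{11}}\varphi_\eta\Big)^2 .
\end{align*}
We claim that $\iint B\nabla\varphi\cdot\nabla\varphi\ge2E$.

\textbf{Case 1.} $\abs{B_{12}}\le\min(B_{11},B_{22})$. Use the first inequality in $v\ge0$ and the second in $v\le0$. By Lemma~\ref{channel} the integral is at least $(B_{11}+B_{22})E\ge2E$.

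\textbf{Case 2.} $\abs{B_{12}}>\min(B_{11},B_{22})$. By symmetry, suppose that $\abs{B_{12}}>B_{22}$. Then $B_{11}=(1+B_{12}^2)/B_{22}$ is greater than both $\abs{B_{12}}$ and $2$. The second inequality and Lemma~\ref{channel} show that the integral is at least $B_{11}E\ge2E$.

By~\eqref{cap} we conclude that $\Mod_@\Omega^*\le\pi/E=\eps(1+O(\beta))$. This proves~\eqref{goal}, and with it Theorem~\ref{upper}. \qed

\section{Concluding remarks}\label{conclude}

For thick rings, Theorem~\ref{lower} and the bound $\Psi\le\log\cosh$ give
\begin{equation}\label{thick}
\tau-\log16\le\Psi(\tau)\le\tau-\log2+o(1),\qquad\tau\to\infty .
\end{equation}
We have not been able to find the analogue of the sharp constant~\eqref{asymp} at this end.

\begin{question}
Does $\tau-\Psi(\tau)$ converge as $\tau\to\infty$, and if so, to what limit?
\end{question}

Symmetry improves the lower bound in~\eqref{thick}.

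\begin{remark}
Suppose that the harmonic homeomorphism $h\colon A_{\tau/2}\to\Omega^*$ is odd. Then its dilatation is even, so $\omega(z)=\tilde\omega(z^2)$ for a holomorphic $\tilde\omega\colon A_\tau\to\DD$, and $M_{\omega_a}(t)=M_{\tilde\omega_a}(2t)$. Applying Proposition~\ref{core} and Lemma~\ref{spread} to $\tilde\omega$ in the proof of Theorem~\ref{lower}, we obtain
\[
\Mod_@\Omega^*>\tfrac12\,\psi(2\tau)>\tau-\log4 .
\]
\end{remark}

\end{document}
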